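\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sclr}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Random walks with drift inside a convex cone]{Random walks with drift inside a convex cone: exact asymptotics for the survival probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be the exit time from a closed convex cone of a random walk whose drift is interior to the cone. For polyhedral cones, Garbit and Raschel found the exponential rate at which $\PP(\tau>n)$ approaches $\PP(\tau=\infty)$, and they conjectured an extension to other cones. We prove the conjectured rate for every convex cone and every interior starting point. Under a regularity assumption, automatic for polyhedral cones, we find an exact equivalent of the difference, with no arithmetic condition on the steps. Its subexponential factor has order $n^{-3/2}$ for polyhedral cones. In dimension $d\geq2$ it lies between $n^{-3/2}$ and $n^{(d-5)/2}$, and every intermediate power occurs. The conjecture also asserts that this factor tends to zero. Under our assumption, this is true for $d\leq4$ and false for $d\geq5$.
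\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{A first look at the results}
Let $(S_n)_{n\geq0}$ be a random walk in $\RR^d$ whose increments are independent copies of a vector $X$ with law $\mu$. We write $\PP^x$ for its law when $S_0=x$. Let $K$ be a closed convex cone, let $x\in K$, and set $\tau=\inf\{n>0: S_n\notin K\}$. The drift $m=\EE X$ is assumed to lie in the interior $K^o$. We study
\[
\Delta_n=\PP^x(\tau>n)-\PP^x(\tau=\infty)=\PP^x(n<\tau<\infty).
\]
Write $L(t)=\EE e^{\sclr tX}$, and let $K^*=\{u:\sclr uy\geq0\text{ for all }y\in K\}$ be the dual cone.

Garbit and Raschel \cite[Thm~1]{GR23} treated \emph{pyramids}, that is, finite intersections of half-spaces. They computed a number $\rho\in(0,1)$ such that
\begin{equation}\label{eq:GR}
\Delta_n=\rho^nB_n,\qquad B_n^{1/n}\to1,\qquad B_n\to0.
\end{equation}
They conjectured that \eqref{eq:GR} remains true for the other cones, with
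\begin{equation}\label{eq:conj}
\rho=\max_{t\in\mathcal M}\min_{z\in K^*}L(t+z),\qquad \mathcal M=(-K^*)\cap\{L=1\}\setminus\{0\}.
\end{equation}
We prove that \eqref{eq:conj} is the correct rate for all convex cones when $x\in K^o$ (Theorem~\ref{thm:rate}). We then determine $\Delta_n$ up to a factor $1+o(1)$ under a regularity assumption (Theorem~\ref{thm:exact}). In particular,
\[
\Delta_n\asymp \frac1n\,\PP^x(S_n\notin K),
\]
where $\asymp$ means that the ratio is bounded above and below by positive constants for large $n$. For pyramids, this sharpens \eqref{eq:GR} to an explicit equivalent of order $\rho^nn^{-3/2}$, under the hypotheses of \cite{GR23}. For a Gaussian walk drifting along the axis of a circular cone, it gives $B_n\asymp n^{(d-5)/2}$, so the full conjecture is false.

In dimension one, asymptotics of this type go back to Iglehart \cite{Ig74} and Doney \cite{Do89}. For cones, see \cite{DW15} for zero drift, \cite{Du14,GR16} for an exterior drift, and \cite{GR22} for \eqref{eq:GR} in the case of small steps in an orthant. Nguyen and Wachtel \cite{NW26} recently proved local limit theorems for lattice walks in the quadrant with drift along an axis. Lemma~\ref{lem:local} below is an estimate of the same kind, uniform over a family of drifts on the boundary of a possibly curved cone. Harmonic functions for boundary drifts, like our $V_u$, appear for lattice walks in \cite{IL10,IR20,NW26}. We also borrow the notion of dominating point from Ney \cite{Ne83}.

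\subsection*{Technical assumptions}
For a unit vector $u$, let $D_u=\{y:\sclr uy\geq0\}$ and $\varrho(u)=\inf_{s\geq0}L(-su)$. We put
\begin{equation}\label{eq:rho}
U=\{u\in K^*: |u|=1,\ \mu(D_u)<1\},\qquad \rho=\sup_{u\in U}\varrho(u).
\end{equation}
The first five assumptions are those of \cite{GR23}, except that $K$ need not be a pyramid.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $K$ is a closed convex cone and $m\in K^o$.
\item\label{A2} No linear hyperplane carries $\mu$.
\item\label{A3} $\PP^0(\tau>k,\,S_k\in K^o)>0$ for some $k\geq1$.
\item\label{A4} $L$ is finite on $\RR^d$.
\item\label{A5} $\mu(K)<1$.
\item\label{A6} One can write $K=\bigcap_{u\in\cS}D_u$, for a set $\cS$ of unit vectors, in such a way that $\mu(u^\perp)<\rho$ for all $u\in\overline{\cS\cap U}\setminus U$.
\end{enumerate}
Assumption \ref{A6} holds in each of the following cases: $K$ is a pyramid; $\mu$ charges no linear hyperplane; no half-space containing $K$ carries $\mu$. Section~\ref{sec:degenerate} shows that it cannot be dropped from Theorem~\ref{thm:exact}.

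\subsection*{Precise statements}

\begin{thm}\label{thm:rate}
Assume \ref{A1}--\ref{A3} and \ref{A5}, and suppose that $L$ is finite near the origin. Then $\rho\in(0,1)$, and
\[
\lim_{n\to\infty}\Delta_n^{1/n}=\rho
\]
for all $x\in K^o$. If $\mu(\ZZ^d)=1$, this holds for all $x\in K$. Whenever $K=\bigcap_{u\in\cS}D_u$, the supremum in \eqref{eq:rho} may be restricted to $\cS\cap U$. Under \ref{A4}, the formulas \eqref{eq:conj} and \eqref{eq:rho} agree, the maximum being read as a supremum.
\end{thm}

The second theorem needs more notation. For $u\in U$, let $\theta_u>0$ be the point where $s\mapsto L(-su)$ is minimal. Let $\PP_u^x$ be the law of the walk with step distribution $e^{-\theta_u\sclr uz}\mu(dz)/\varrho(u)$, and let $y_u$ be its drift. Under $\PP_u^x$, the projection $Z_n=\sclr u{S_n}$ has centered increments, whose variance we denote by $b_u^2$. Let $\sigma=\inf\{n>0:Z_n<0\}$, and let $H=-Z_\sigma$ be the ladder height of the walk started at $0$. Define
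\[
V_u(x)=\sclr ux-\EE_u^x\sclr u{S_\tau},\qquad \Psi_u(z)=\frac{\PP_u^0(z-S_\sigma\in K)}{\EE_uH}.
\]
The \emph{dominating directions} are the elements of $U_*=\{u\in U:\varrho(u)=\rho\}$. Let $\pi(y)$ be a Borel choice of a direction $u\in U_*$ minimizing $|y-y_u|$, and set $u_n=\pi(S_n/n)$.

Finally, let $I(y)=\sup_t(\sclr ty-\log L(t))$. Let $\Omega$ be the relative interior of the convex hull of the support of $\mu$, and let $r\in\{d-1,d\}$ be its dimension. With $\nu$ the $(r-1)$-dimensional Hausdorff measure, put
\[
\Sigma=\partial K\cap\Omega,\qquad a_n=n^{r/2-1}\int_\Sigma e^{-nI(y)}\,\nu(dy).
\]

\begin{thm}\label{thm:exact}
Assume \ref{A1}--\ref{A6} and let $x\in K$. The set $U_*$ is non-empty and compact, and $u\mapsto V_u(x)$ is positive and continuous on it. Moreover,
\begin{gather}
\PP^x(\tau=n)=\frac1n\,\EE^x\bigl[V_{u_n}(x)\Psi_{u_n}(S_n);\,S_n\notin K\bigr]+o\Bigl(\frac{a_n}{n}\Bigr),\label{eq:main}\\
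\Delta_n\asymp\frac1n\,\PP^x(S_n\notin K)\asymp\frac{a_n}{n}.\label{eq:order}
\end{gather}
If $d\geq2$, there are $c,C>0$ such that $B_n=\rho^{-n}\Delta_n$ satisfies, for large $n$,
\begin{equation}\label{eq:range}
c\,n^{-3/2}\leq B_n\leq C\,n^{(d-5)/2}.
\end{equation}
\end{thm}

Formula \eqref{eq:main} is an asymptotic version of the hitting time theorem, which states that $\PP^x(\tau=n)=\frac{x+1}n\PP^x(S_n=-1)$ for a $\pm1$ walk on $\ZZ_+$. We shall see that $a_{n+1}\sim\rho a_n$. Hence, by \eqref{eq:order}, summing the main term of \eqref{eq:main} gives a true equivalent of $\Delta_n$. We make it explicit in two cases.

If $\sclr uX$ is carried by $\alpha+\beta\ZZ$ with $\beta>0$ maximal, let $\lambda_{u,n}$ be $\beta$ times the counting measure on $-\sclr ux-n\alpha+\beta\ZZ$. If there is no such progression, let $\lambda_{u,n}$ be Lebesgue measure. Set
\[
\kappa_u(n)=\frac1{\EE_uH}\int_{(0,\infty)}e^{-\theta_us}\,\PP_u(H\geq s)\,\lambda_{u,n}(ds).
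\]

\begin{cor}[Pyramids]\label{cor:pyr}
Assume \ref{A1}--\ref{A5}, and let $K$ be a pyramid and $x\in K$. Then $U_*$ is finite, $B_n\asymp n^{-3/2}$, and
\[
\Delta_n\sim\frac{\rho^n}{n^{3/2}}\sum_{u\in U_*}\frac{V_u(x)e^{-\theta_u\sclr ux}}{b_u\sqrt{2\pi}}\sum_{j\geq1}\rho^j\kappa_u(n+j).
\]
\end{cor}

Let $G$ be the closed group generated by the differences of points of the support of $\mu$. We call $\mu$ \emph{aperiodic} if $\mu(G)=1$.

\begin{cor}[Aperiodic walks]\label{cor:aper}
Assume \ref{A1}--\ref{A6}, and let $\mu$ be aperiodic and $x\in K$. Then
\[
\Delta_n\sim\frac1n\,\EE^x\bigl[\Phi_{u_n}(x);\,S_n\notin K\bigr],\qquad
\Phi_u(x)=\frac{\rho}{1-\rho}\,\frac{1-\EE_ue^{-\theta_uH}}{\EE_uH}\,V_u(x).
\]
If $G=\RR^d$, then, with $u=\pi(y)$ and $\Gamma_u$ the covariance matrix of the steps under $\PP_u$,
\[
\Delta_n\sim n^{d/2-2}\int_\Sigma\frac{\Phi_u(x)e^{-\theta_u\sclr ux}}{\theta_u\sqrt{(2\pi)^d\det\Gamma_u}}\,e^{-nI(y)}\,\nu(dy).
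\]
\end{cor}

\begin{rem}
Under \ref{A6}, the conjecture of \cite{GR23} thus holds for $d\leq4$. It fails for every $d\geq5$ by Section~\ref{sec:gauss}. Without \ref{A6}, even the rate can be wrong for $d=3$ and $x\in\partial K$. We do not decide whether $B_n\to0$ when \ref{A6} fails, $x\in K^o$ and $d\in\{3,4\}$.
\end{rem}

\section{Examples of application of Theorems \ref{thm:rate} and \ref{thm:exact}}

\subsection{A small step example}
Take $K=\RR_+^2$, $x\in\ZZ_+^2$, and $\mu$ uniform on $\{(1,1),(1,-1),(-1,1)\}$. Both basis vectors $e_1,e_2$ are dominating, with $\rho=\sqrt8/3$, $e^{\theta_u}=\sqrt2$, $b_u=1$ and $H=1$. Thus $\kappa_{e_i}(n)$ equals $\sqrt2$ if $n+x_i$ is odd, and $0$ otherwise. Corollary~\ref{cor:pyr} gives
\[
\Delta_n\sim\frac9{\sqrt\pi}\,\frac{\rho^n}{n^{3/2}}\sum_{i=1}^22^{-x_i/2}\,V_{e_i}(x)\,\rho^{j_i},
\]
where $j_i=1$ if $n+x_i$ is even and $j_i=2$ otherwise. This agrees with the order $8^{n/2}n^{-3/2}$ found in \cite{NW26} for the number of such walks ending on a horizontal line.

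\subsection{Normal distribution}\label{sec:gauss}
Let $d\geq3$ and let $\mu$ be the normal law with mean $e_d$ and identity covariance, so that $I(y)=|y-e_d|^2/2$. For a non-empty closed subset $\Theta$ of the sphere $\mathbb S^{d-2}$, take
\[
K=\{(y',y_d): \sclr\zeta{y'}\leq y_d\text{ for all }\zeta\in\Theta\}.
\]
Assumptions \ref{A1}--\ref{A6} hold, and $\rho=e^{-1/4}$. Write $y'=s\zeta$ in polar coordinates, and let $\delta=\delta(\zeta)$ be the angular distance from $\zeta$ to $\Theta$. The boundary of $K$ is the Lipschitz graph $y_d=s\cos\delta$. On it,
\[
I=\frac14+\frac{\sin^2\delta}{4(1+\cos^2\delta)}+\frac{1+\cos^2\delta}2\Bigl(s-\frac{\cos\delta}{1+\cos^2\delta}\Bigr)^2 .
\]
Only small values of $\delta$ matter. Integrating in $s$, we deduce from \eqref{eq:order} that
\[
B_n\asymp n^{(d-5)/2}\int_{\delta\leq\pi/3}\exp\Bigl(-\frac{n\sin^2\delta}{4(1+\cos^2\delta)}\Bigr)d\zeta .
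\]
If the $\eps$-neighborhood of $\Theta$ has measure of order $\eps^{d-2-\alpha}$, this gives
\[
B_n\asymp n^{(\alpha-3)/2}.
\]
Finite sets give $\alpha=0$, and self-similar Cantor sets give any $\alpha\in(0,d-2)$. The whole sphere, which corresponds to the circular cone, gives $\alpha=d-2$. So all the exponents allowed by \eqref{eq:range} occur. For the circular cone, $B_n$ stays away from $0$ if $d=5$ and tends to infinity if $d\geq6$.

\subsection{A walk for which the rate fails at the apex}\label{sec:degenerate}
Consider the following linear image of the circular cone in $\RR^3$:
\[
K=\{y: y_0,y_2\geq0,\ y_1^2\leq y_0y_2\}=\bigcap_{a\neq0}\{y: y_0-2y_1/a+y_2/a^2\geq0\}.
\]
Let $\PP(N=j)=1/(j(j+1))$ for $j\geq1$. Given $N$, let $-\log\xi$ be uniform on $[0,e^{2N}\log(8N)]$. Put $X=(1,0,0)$ with probability $p$, and $X=(1,\xi,\xi^2/N)$ otherwise. The steps are bounded, and $m\in K^o$ if $p\in(3/4,1)$ is close enough to $1$. The step $(1,0,0)$ followed by a step with $N=1$ leads from $0$ to $K^o$. Hence \ref{A1}--\ref{A5} hold.

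The linear form indexed by $a$ takes at $X$ the value $1$ or $1-2w+w^2/N$, where $w=\xi/a$. The latter is always at least $1-N$. It is at least $1/2$ unless $1/4<w<2N$, an event of conditional probability at most $e^{-2N}$. The Laplace transform of this form at $-1$ is therefore at most $e^{-1/2}+e^{-2}<3/4$, so $\rho\leq3/4$.

Now start from $x=0$ and make $n$ steps $(1,0,0)$, then a step with $N>n+1$. The walk exits at time $n+1$, so $\Delta_n\geq(1-p)p^n/(n+2)$. Thus $\liminf\Delta_n^{1/n}\geq p>\rho$.

\section{Proof of Theorem \ref{thm:rate}}

A \emph{normal} at $y\in\partial K$ is a unit vector $v\in K^*$ with $\sclr vy=0$. We set $\gamma=-\log\rho$. Since $K+K\subset K$, repeating the event in \ref{A3} shows that
\begin{equation}\label{eq:push}
\text{for each $s>0$ there is $l$ such that }\PP^0(\tau>l,\,S_l\in sm+K)>0.
\end{equation}

\subsection{The rate as an entropy}
The function $I$ is convex, has compact level sets and vanishes only at $m$. By Cram\'er's theorem, it is the rate function of $S_n/n$; see \cite{DZ98}. For a unit vector $u\in K^*$, we have $\sclr um>0$ and
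\begin{equation}\label{eq:chernoff}
\PP^0(\sclr u{S_n}\leq0)\leq\varrho(u)^n,\qquad I(y)\geq-\log\varrho(u)\ \text{ if }\sclr uy\leq0.
\end{equation}
If $u\notin U$, then $I=\infty$ outside $D_u$. If $u\in U$, the rate function of $\sclr u{S_n}/n$ is non-increasing on $(-\infty,0]$ and continuous at $0$, where it equals $-\log\varrho(u)$. The contraction principle then gives $\inf_{D_u^c}I=-\log\varrho(u)$. Consequently, whenever $K=\bigcap_{u\in\cS}D_u$,
\begin{equation}\label{eq:gamma}
\inf_{K^c}I=\inf_{u\in\cS\cap U}\bigl(-\log\varrho(u)\bigr).
\end{equation}
Taking all the unit vectors of $K^*$, we see that this number is $\gamma$. It is finite by \ref{A5} and positive because $m\in K^o$.

\subsection{Upper bound}
We have $\Delta_n\leq\sum_{k>n}\PP^0(x+S_k\notin K)$. Suppose that $K$ contains the ball $B(x,\delta)$. Almost surely, $x+S_k\notin K$ implies $\sclr u{S_k}<-\delta$ for some $u\in U$. If moreover $|S_k|\leq k^2$, then $\sclr{u'}{S_k}\leq0$ for some $u'$ in a fixed $\delta k^{-2}$-net of $U$. By \eqref{eq:chernoff},
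\[
\PP^0(x+S_k\notin K)\leq Ck^{2d}\rho^k+\PP^0(|S_k|>k^2),
\]
and the last term is $O(e^{-ck^2})$. If $\mu(\ZZ^d)=1$ and $x\in K$, the same bound holds because $\PP^0(S_k=z)\leq\rho^k$ for each $z\notin K$.

\subsection{Lower bound}
Fix $y\notin K$ with $I(y)<\infty$. The segment $[m,y]$ meets $\partial K$ at a point $y'$, and $I\leq I(y)$ on this segment. Let $v$ be a normal at $y'$. Then $\sclr vy<0$, so $v\in U$ and $\PP(\sclr vX\leq-c)\geq c$ for some $c\in(0,1)$.

Take $y''\in[m,y')$ and $\eta>0$ with $B(y'',\eta)\subset K$. By Cram\'er's lower bound, there are $l$ and $M$ such that
\[
\PP^0\Bigl(|S_l/l-y''|<\eta,\ \max_{j\leq l}|S_j|<M\Bigr)\geq e^{-l(I(y)+\eta)}.
\]
By \eqref{eq:push}, with positive probability the walk reaches at a fixed time, without leaving $K$, a bounded set of points $z$ such that $B(z,M)\subset K$. Let it then perform $\lceil n/l\rceil$ blocks of the above type. It stays in $K$, and ends with $\sclr vS\leq n(\sclr v{y''}+\eta)+O(1)$. From there, steps with $\sclr vX\leq-c$ take it out of $D_v$. Hence
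\[
\liminf\frac1n\log\Delta_n\geq-I(y)-\eta-\frac{|\log c|}{c}\bigl(\sclr v{y''}+\eta\bigr).
\]
Let $\eta\to0$ and $y''\to y'$, and optimize over $y$ using \eqref{eq:gamma}.

\subsection{Comparison with the conjectured formula}
Under \ref{A4}, the set $\mathcal M$ consists of one point $-s_uu$ for each $u\in U$, and $s_u>\theta_u$. Taking $z=(s_u-\theta_u)u$ shows that \eqref{eq:conj} is at most $\rho$. Conversely, let $y,y',v$ be as above and $t=-s_vv$. For $z\in K^*$,
\[
\log L(t+z)\geq\sclr{t+z}{y'}-I(y')\geq-I(y).
\]
By \eqref{eq:gamma}, the supremum in \eqref{eq:conj} is at least $\rho$.\qed

\section{Proof of Theorem \ref{thm:exact}}

\subsection{Sketch of the proof}
A walk that exits at time $n$ does so near $ny$, where $y\in\Sigma$ almost minimizes $I$. We tilt the walk so that its drift is $y$. At such a point the cone cannot be sharply curved, because it contains $\{I<\gamma\}$ (Lemma~\ref{lem:dom}). Staying in $K$ is then almost the same as staying in a tangent half-space, except during the first few and the last few steps (Lemma~\ref{lem:local}). The half-space produces the factor $1/n$, the first steps produce $V_u$, and the last steps produce $\Psi_u$ (Lemmas~\ref{lem:nest} and~\ref{lem:last}).

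From now on \ref{A1}--\ref{A6} hold and $x\in K$ is fixed. The constants $c,C$ may depend on $\mu,K,x$, and on other parameters when indicated. The symbol $o(1)$ refers to $n\to\infty$, all other parameters being fixed.

\subsection{Dominating points}
Let $A$ be the affine hull of $\Omega$, and $E$ the parallel linear space, which is spanned by $G$. By \ref{A5}, $r\geq1$. By \ref{A2}, either $A=\RR^d$ or $A=\{\ell=1\}$ for a linear form $\ell$.

The function $I$ is smooth on $\Omega$, with positive definite Hessian. For $y\in\Omega$, its gradient $t(y)\in E$ is the only $t\in E$ such that $e^{\sclr tz}\mu(dz)/L(t)$ has mean $y$; see \cite[Ch.~9]{BN78}. Write $\PP_y^x$ for the law of the corresponding walk. On the first $n$ steps,
\begin{equation}\label{eq:cramer}
d\PP^x=e^{-nI(y)-\sclr{t(y)}{S_n-x-ny}}\,d\PP_y^x .
\end{equation}
For $u\in U$, we have $y_u\in\Omega\cap u^\perp$ and $\PP_u=\PP_{y_u}$, and $\sclr{t(y_u)}w=-\theta_u\sclr uw$ for $w\in E$. Moreover $I(y)\geq-\theta_u\sclr uy-\log\varrho(u)$ for all $y$, with equality only at $y_u$. Put $Y_*=\{y_u:u\in U_*\}$.

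\begin{lem}\label{lem:dom}
\begin{enumerate}[label=(\alph*)]
\item $Y_*$ is a non-empty compact subset of $\Sigma$. There is a closed set $F$, containing $\overline\Omega\setminus K$ and $\Omega\setminus K^o$, on which $I\geq\gamma$, with equality exactly on $Y_*$.
\item There are $\eps_0,C_0>0$ with the following property. Let $0<\eps\leq\eps_0$, let $y\in\Sigma$ satisfy $I(y)\leq\gamma+\eps$, and let $v$ be a normal at $y$. If $|w|\leq\sqrt\eps$ and $\sclr vw\geq C_0\eps$, then $y+w\in K$.
\item For $u\in U_*$, the only normal at $y_u$ is $u$. The map $u\mapsto y_u$ is a homeomorphism from $U_*$ onto $Y_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $F$ be the union of the half-spaces $\{\sclr u\cdot\leq0\}$ over $u\in\overline{\cS\cap U}$. It is closed and contains $\overline\Omega\setminus K$. If $y\in\Omega\setminus K^o$, then $y+\eta(y-m)\in\Omega\setminus K$ for small $\eta>0$, so $y\in F$.

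For a unit vector $u\in K^*\setminus U$ we have $\varrho(u)=\mu(u^\perp)$. So \eqref{eq:chernoff} and \ref{A6} show that $I\geq\gamma$ on $F$, with equality only at points of $Y_*$. By \eqref{eq:gamma}, $\inf_FI=\gamma$, and this infimum is attained. Conversely, let $u\in U_*$. Then $y_u\in\Omega\setminus K^o\subset F$ and $I(y_u)=\gamma$. Since $I<\gamma$ on $[m,y_u)$, this segment lies in $K$, so $y_u\in\Sigma$.

(b) Fix a compact convex set $Y\subset\Omega$ whose relative interior contains $Y_*\cup\{m\}$. For $\eps_0$ small, $F\cap\{I\leq\gamma+\eps_0\}$ is as close to $Y_*$ as we wish. The form $\sclr v\cdot$ is negative at $y+\eta(y-m)\in\Omega$, so $v\in U$. Then $y_v\in F$ and $\gamma\leq I(y_v)\leq I(y)$. By Taylor's formula, for $y'\in Y$,
\begin{equation}\label{eq:taylor}
c|y'-y_v|^2\leq I(y')-I(y_v)+\theta_v\sclr v{y'}\leq C|y'-y_v|^2 .
\end{equation}
Taking $y'=y$ gives $|y-y_v|\leq C\sqrt\eps$. Now let $y'=y+w$ if $r=d$, and let $y'$ be the multiple of $y+w$ lying in $A$ otherwise. Then $|y'-y_v|\leq C\sqrt\eps$ and $\sclr v{y'}\geq C_0\eps/2$. Also $\theta_v\geq c$, because $L(-\theta_vv)\leq\rho<1$. If $C_0$ is large, \eqref{eq:taylor} gives $I(y')<\gamma$, and so $y'\in K$.

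(c) Apply (b) at $y_u$ with $\eps\to0$. If $\sclr uw>0$, then $y_u+\eta w\in K$ for small $\eta>0$. So any normal at $y_u$ is non-negative on $\{\sclr u\cdot>0\}$, and equals $u$. Limits of normals are normals, so $y_u\mapsto u$ is a continuous bijection defined on a compact set.
\end{proof}

In particular $\theta_u$ and $b_u$ are continuous on $U_*$. We keep the set $Y$ of the proof, and we let $\cO$ be the open $\delta$-neighborhood of $Y_*$ in $\RR^d$. Here $\delta$ is so small that $Y$ contains the points of $A$ within $2\delta$ of $Y_*$, and that $\ell\geq1/2$ on $\cO$ if $r=d-1$. Put
\[
\Sigma_n=\{y\in\Sigma: I(y)\leq\gamma+n^{-7/8}\}.
\]
These sets shrink to $Y_*$. Hence, for fixed $M$,
\begin{equation}\label{eq:close}
|y-y_{\pi(z/n)}|+|v-\pi(z/n)|\to0
\end{equation}
uniformly in $y\in\Sigma_n$, in the normal $v$ at $y$, and in $z\in B(ny,M)$.

Apply Lemma~\ref{lem:dom}(b) with $\eps=j^{-7/8}$ and use $K+K\subset K$. We get $j_0$ such that, for $y\in\Sigma_n$, $j_0\leq j\leq n$ and $s\geq j$,
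\begin{equation}\label{eq:safe}
|w|\leq j^{9/16}\ \text{ and }\ \sclr vw\geq C_0j^{1/8}\quad\Longrightarrow\quad sy+w\in K .
\end{equation}
Applying this to $n^{1/4}w$ with $s=j=n$ and using convexity, we get, for $n\geq n(M)$,
\begin{equation}\label{eq:flat}
|w|\leq M\ \text{ and }\ \sclr vw\geq1\quad\Longrightarrow\quad ny+w\in K .
\end{equation}

Let $\cN_n$ be a maximal $1/n$-separated subset of $\Sigma_n$, and let $\omega_n(y)=n^{-r/2}e^{-nI(y)}$.

\begin{lem}\label{lem:an}
We have $a_{n+1}\sim\rho a_n$, $a_n\asymp\sum_{y\in\cN_n}\omega_n(y)$ and $a_n\geq cn^{-1/2}\rho^n$. If $d\geq2$, then $a_n\leq Cn^{(d-3)/2}\rho^n$.
\end{lem}

\begin{proof}
The set $\Sigma$ is a relatively open part of a convex hypersurface of $A$. So $\nu(\Sigma\cap B(y,s))\leq Cs^{r-1}$ for all $y$ and $s$, and the reverse bound holds for $y\in\Sigma\cap Y$ and small $s$. In particular $\int_\Sigma e^{-I}d\nu<\infty$, as $I$ grows at least linearly.

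For $u\in U_*$, \eqref{eq:taylor} gives $I\leq\gamma+C/n$ on $\Sigma\cap B(y_u,n^{-1/2})$, which proves the lower bound. The integral over $\Sigma\setminus\Sigma_n$ is $O(\rho^ne^{-n^{1/8}})$, hence negligible. The first two claims follow, since $I$ is Lipschitz on $Y$.

The upper bound is immediate if $r=d-1$. If $r=d$, use polar coordinates on $\partial K$. Each ray of $\partial K$ meets $Y$ in a segment on which $I\geq\gamma$ and $I$ is uniformly strongly convex. It therefore contributes $O(n^{-1/2}\rho^n)$ to the integral.
\end{proof}

\subsection{Local estimates}
Normalize the Haar measure of $G$ so that large balls of $E$ have asymptotically their Lebesgue volume. Let $\lambda_n^x$ be its translate to the coset of $G$ that contains $S_n$ under $\PP^x$. Let $c_y=(2\pi)^{-r/2}(\det\Gamma)^{-1/2}$, where $\Gamma$ is the covariance on $E$ of the steps under $\PP_y$.

We use Stone's local limit theorem \cite{St67}, which covers lattice, non-lattice and mixed laws. For each $M$, uniformly in $y\in Y$, $|x'|\leq M$ and convex Borel sets $Q\subset B(ny,M)$,
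\begin{equation}\label{eq:llt}
n^{r/2}\,\PP_y^{x'}(S_n\in Q)=c_y\lambda_n^{x'}(Q)+o(1),\qquad \sup_z\PP_y^0(S_n\in B(z,1))\leq Cn^{-r/2}.
\end{equation}
The uniformity in $y$ is the large deviation form of the theorem. One passes from boxes to convex sets because $G$ is linearly isomorphic to some $\RR^p\times\ZZ^{r-p}$, and bounded convex subsets of $\RR^p$ are uniformly approximable by unions of small boxes.

The exponential in \eqref{eq:cramer} is a mixture of indicators of half-spaces. Therefore
\begin{equation}\label{eq:free}
\PP^x(S_n\in Q)=\omega_n(y)\Bigl(c_y\int_Qe^{-\sclr{t(y)}{z-x-ny}}\lambda_n^x(dz)+o(1)\Bigr).
\end{equation}

Now let $y\in\Sigma\cap Y$ and let $v$ be a normal at $y$. Under $\PP_y$, the walk $Z_n=\sclr v{S_n}$ has centered increments, with variance $b^2$ say. Define $\sigma$ and $H$ as before. For the walk started at $0$, let also $\sigma'=\inf\{n>0:Z_n\geq0\}$ and $H'=Z_{\sigma'}$. Let $R(h)=\sum_{i\geq0}\PP_y(H_1+\dots+H_i\leq h)$, where the $H_i$ are independent copies of $H$, and define $R'$ from $H'$ likewise. The following lemma is proved in Appendix~\ref{app}.

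\begin{lem}\label{lem:half}
Uniformly in $(y,v)$, $n\geq1$, $h\geq0$, $z\in\RR^d$ and $x'\in D_v$, with $a=\sclr v{x'}$,
\begin{align}
\PP_y^{x'}(\sigma>n)&\leq C(1+a)n^{-1/2},\label{H1}\\
\PP_y^{x'}(\sigma>n,\ Z_n\in[h,h+1])&\leq C(1+a)(1+h)n^{-3/2},\label{H2}\\
\PP_y^{x'}(\sigma\geq n,\ S_n\in B(z,1))&\leq C(1+a)(1+|\sclr vz|)n^{-1-r/2},\label{H3}\\
\EE_y^{x'}[|Z_\sigma|;\sigma=n]&\leq C(1+a)n^{-3/2},\label{H4}\\
\EE_y^{x'}[Z_n;\sigma>n]&=a+\EE_y^{x'}[|Z_\sigma|;\sigma\leq n]\leq a+C.\label{H5}
\end{align}
The same holds for the walk $-S$, and $\EE_y^0[H';\sigma'=n]\leq Cn^{-3/2}$. The means $\EE_yH$ and $\EE_yH'$ are bounded above and below, their product is $b^2/2$, and
\begin{equation}\label{H6}
R(h)=h/\EE_yH+O(1),\qquad R'(h)=h/\EE_yH'+O(1).
\end{equation}
Finally, uniformly in $(y,v)$, $|x'|\leq M$ and convex Borel sets $Q\subset B(ny,M)$,
\begin{equation}\label{H7}
n^{1+r/2}\,\PP_y^{x'}(\sigma>n,\ S_n\in Q)=c_yR(a)\int_QR'(\sclr vz)\,\lambda_n^{x'}(dz)+o(1).
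\end{equation}
\end{lem}

\subsection{Locating the exit point}
Let $T_n(M)=\bigcup_{y\in\cN_n}B(ny,M)$, the balls being open. Assigning each point to its nearest center splits $T_n(M)$ into convex \emph{cells} $Q_y\subset B(ny,M)$. We write
\[
\MM_n(\,\cdot\,)=a_n^{-1}\PP^x(\,\cdot\,;S_n/n\in\cO),
\]
and we use square brackets for integrals with respect to $\MM_n$.

\begin{lem}\label{lem:loc}
The probability $\PP^x(S_n\notin K,\ S_n/n\notin\cO)$ is exponentially smaller than $\rho^n$. For $w\in\RR^d$ and $M\geq0$,
\begin{align*}
\MM_n\bigl(S_n+w\notin K,\ S_n\notin T_n(M)\bigr)&\leq C_we^{-cM}+o(1),\\
na_n^{-1}\,\PP^x\bigl(\tau=n,\ S_n\notin T_n(M)\bigr)&\leq Ce^{-cM}+o(1).
\end{align*}
\end{lem}

\begin{proof}
If $S_n\notin K$, then $(S_n-x)/n\in\overline\Omega\setminus K\subset F$. The first claim thus follows from Lemma~\ref{lem:dom}(a) and Cram\'er's upper bound.

Let $z\in x+nA$ with $z+w\notin K$ and $z/n\in\cO$. Let $z'=z+w$ if $r=d$, and let $z'$ be the multiple of $z+w$ in $nA$ otherwise. Then $z'\notin K$, $|z'-z|\leq C_w$ and $z'/n\in Y$ for large $n$. The segment $[m,z'/n]$ meets $\Sigma$ at a point $y'$. By convexity $\sclr{t(y')}{y'-m}\geq I(y')\geq\gamma$, so
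\[
\sclr{t(y')}{z'-ny'}\geq c|z'-ny'|,\qquad I(z'/n)\geq I(y').
\]
The points $z$ for which $y'\notin\Sigma_n$ can be covered by $O(n^d)$ unit balls. By \eqref{eq:cramer} at $z'/n$, each has probability $O(\rho^ne^{-n^{1/8}})$, and their total is $o(a_n/n)$.

For any other $z$, some $y\in\cN_n$ is within $1/n$ of $y'$. As $t$ is Lipschitz on $Y$,
\[
\sclr{t(y)}{z-x-ny}\geq c|z-ny|-C_w .
\]
Cover the set of $z\notin B(ny,M)$ satisfying this inequality by unit balls, and use \eqref{eq:cramer} and \eqref{eq:llt}. Its probability is at most $C_we^{-cM}\omega_n(y)$, with a smaller $c$. On $\{\tau=n\}\subset\{\sigma\geq n\}$, the bound \eqref{H3} gains a factor $1/n$. It remains to sum over $\cN_n$.
\end{proof}

We record a consequence. Let $N=Q\setminus(K-w)$ with $Q$ a convex Borel set, let $g\in G$, and let $\chi$ be continuous on $U_*$. Then
\begin{equation}\label{eq:shift}
\MM_n[\chi(u_n);S_n\in N+g]=\MM_n\bigl[\chi(u_n)e^{\theta_{u_n}\sclr{u_n}g};S_n\in N\bigr]+o(1).
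\end{equation}
Indeed, Lemma~\ref{lem:loc} reduces this to comparing the sets $Q_y\cap N$ with their translates by $g$. Each is a difference of convex sets, so \eqref{eq:free} applies. We conclude by \eqref{eq:close} and the $G$-invariance of $\lambda_n^x$.

\subsection{From the cone to a half-space}
Let $y\in\Sigma_n$, let $v$ be a normal at $y$, and let $j\leq n$. All moments of $(S_j-jy)/\sqrt j$ under $\PP_y^x$ are uniformly bounded, so the event $|S_j-jy|>j^{9/16}$ has super-polynomially small probability. By \eqref{H2},
\[
\EE_y^x[1+Z_j;\ \sigma>j,\ Z_j\leq C_0j^{1/8}]\leq Cj^{3/8-3/2}.
\]
Hence \eqref{eq:safe} gives
\begin{equation}\label{eq:rep}
\EE_y^x[1+Z_j;\ \sigma>j,\ S_j\notin K]\leq Cj^{-9/8}.
\end{equation}
For $y\in Y_*$, this holds for all $j$.

\begin{lem}\label{lem:V}
The function $u\mapsto V_u(x)$ is positive and continuous on $U_*$, and
\[
V_{u,k}(x):=\EE_u^x[Z_k;\tau>k]=V_u(x)+O(k^{-1/8})
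\]
uniformly on $U_*$.
\end{lem}

\begin{proof}
By optional stopping, $V_{u,k}(x)=\sclr ux-\EE_u^x[Z_\tau;\tau\leq k]$. Splitting according to whether $\sigma=j$ or $\sigma>j$, we get $\EE_u^x[|Z_\tau|;\tau=j]\leq Cj^{-9/8}$ from \eqref{H4} and \eqref{eq:rep}. This proves the estimate. Continuity follows, because $V_{u,k}(x)$ is continuous in $u$.

By \eqref{H5} and the Markov property,
\[
V_{u,k}(sm)\geq\EE_u^0[H;\sigma\leq k]-C\sum_{j\geq1}\EE_u^0[1+Z_j;\ \sigma>j,\ sm+S_j\notin K].
\]
The series tends to $0$ as $s\to\infty$, by \eqref{eq:rep} and dominated convergence. So $V_u(sm)>0$ for large $s$. Since $V_{u,k}(z)\geq V_{u,k}(sm)$ for $z\in sm+K$, we have
\[
V_u(x)\geq\PP_u^0(\tau>l,\,S_l\in sm+K)\,V_u(sm).
\]
This is positive for some $l$, by \eqref{eq:push}.
\end{proof}

With $Z_k^-=\max(-Z_k,0)$, define
\[
W_{u,k}(z)=\frac2{b_u^2}\,\EE_u^0\bigl[Z_k^-;\ z-S_1,\dots,z-S_k\in K\bigr].
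\]

\begin{lem}\label{lem:local}
Fix $M$ and $k\geq j_0$. Uniformly in $y\in\Sigma_n$ and in convex Borel sets $Q\subset B(ny,M)$,
\[
n\,\PP^x(\tau\geq n,\,S_n\in Q)=\EE^x\bigl[V_{u_n}(x)W_{u_n,k}(S_n);S_n\in Q\bigr]+\bigl(O_M(k^{-1/8})+o(1)\bigr)\omega_n(y).
\]
\end{lem}

\begin{proof}
As for \eqref{eq:free}, it suffices to prove this under $\PP_y^x$, with $n^{-r/2}$ in place of $\omega_n(y)$. Choose a normal $v$ at $y$. Let $S'_j=S_n-S_{n-j}$ and $Z'_j=\sclr v{S'_j}$. Consider the event
\[
\mathcal E=\{\sigma\geq n,\ S_n\in Q,\ S_j\in K\text{ and }S_{n-j}\in K\text{ for }1\leq j\leq k\},
\]
which contains $\{\tau\geq n,\,S_n\in Q\}$.

\emph{Intermediate times.} Let $k<j\leq n/2$. By the Markov property at time $j$, \eqref{H3} and \eqref{eq:rep},
\[
\PP_y^x(\mathcal E,\ S_j\notin K)\leq C_Mj^{-9/8}n^{-1-r/2}.
\]
Next suppose that $\mathcal E$ holds and $S_{n-j}\notin K$. Then $-Z'_l\geq-M$ for all $l\leq j$. By \eqref{eq:safe} with $s=n-j$, either $|S'_j-jy|>j^{9/16}-M$ or $-Z'_j\leq C_0j^{1/8}+M$. Given the last $j$ increments, \eqref{H3} bounds the probability of $\mathcal E$ by $C_M(1+|Z'_j|)n^{-1-r/2}$. The computation that gave \eqref{eq:rep}, applied to $-S'$, yields the same bound as before. Summing over $j$, we obtain
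\[
0\leq\PP_y^x(\mathcal E)-\PP_y^x(\tau\geq n,\,S_n\in Q)\leq C_Mk^{-1/8}n^{-1-r/2}.
\]

\emph{Probability of $\mathcal E$.} Condition on the first $k$ and the last $k$ increments. The remaining path must stay in $D_v$ and end in a convex set. So \eqref{H7} applies, and \eqref{H3} provides uniform integrability. We find that $n^{1+r/2}\PP_y^x(\mathcal E)$ equals, up to $o(1)$,
\[
c_y\,\EE_y^x[R(Z_k);\tau>k]\int_Q\EE_y^0\bigl[R'(\sclr vz-Z_k);\ z-S_1,\dots,z-S_k\in K\bigr]\lambda_n^x(dz).
\]
The events in both expectations have probability $O_M(k^{-1/2})$, by \eqref{H1}. By \eqref{H5} and \eqref{H6}, both expectations are $O_M(1)$, and their product is
\begin{equation}\label{eq:prod}
\frac2{b^2}\,\EE_y^x[Z_k;\tau>k]\ \EE_y^0[Z_k^-;\ z-S_1,\dots,z-S_k\in K]+O_M(k^{-1/2}).
\end{equation}
As a function of $z$, the main term is a mixture of indicators of convex sets. So \eqref{eq:llt} turns its integral against $c_y\lambda_n^x$ into $n^{r/2}$ times an expectation under $\PP_y^x$, up to $o(1)$.

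For fixed $k$, this main term is continuous in $(y,v)$, uniformly in $z$, because the two events do not depend on $(y,v)$. By \eqref{eq:close} we may replace $(y,v)$ with $(y_{u_n},u_n)$ in it. Lemma~\ref{lem:V} completes the proof.
\end{proof}

\subsection{The last steps}
The next lemma says that, near the exit point, membership of $K$ is monotone in the normal coordinate. The difficulty comes from ties, which have positive probability for lattice walks.

\begin{lem}\label{lem:nest}
For $w_1,w_2\in\RR^d$,
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\MM_n\bigl(S_n+w_1\in K,\ S_n+w_2\notin K,\ \sclr{u_n}{w_2-w_1}\geq-\eta\bigr)=0.
\]
\end{lem}

\begin{proof}
Put $w=w_2-w_1$, $K'=K-w_1$ and $N(g)=K'\setminus(K'-g)$. Fix $\eps\in(0,1)$.

\emph{Step 1.} Let $g\in G$. By convexity, the sets $N(g)+ig$, $i\geq1$, are disjoint and do not meet $K'$. Let $\chi\geq0$ be continuous on $U_*$ and supported in $\{u:\sclr ug\geq-2\eps\}$. Summing \eqref{eq:shift} over $1\leq i\leq1/\eps$ gives
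\begin{equation}\label{eq:step1}
\MM_n[\chi(u_n);S_n\in N(g)]\leq C\eps\,\MM_n[\chi(u_n);S_n\notin K']+o(1),
\end{equation}
where $C$ does not depend on $g$, $\chi$ or $\eps$.

\emph{Step 2.} Let $u\in U_*$ and $G_u=\{g\in G:\sclr ug\geq-\eps\}$. We claim that the convex hull of $G_u$ contains $E\cap D_u$.

Every point of $E$ is a convex combination of points of $G$ at bounded distance from it. Apply this to a large multiple of a point $w'\in E$ with $\sclr u{w'}>0$. As $0\in G$, we see that $w'$ is in the convex hull of $G\cap D_u$. If the group $\sclr uG$ is discrete, then $G\cap u^\perp$ spans $E\cap u^\perp$, and the claim follows. Otherwise some $g_0\in G$ satisfies $-\eps\leq\sclr u{g_0}<0$, and the claim follows from $g_0+(G\cap D_u)\subset G_u$.

\emph{Step 3.} Suppose that $\sclr uw\geq0$. Let $z\in N(w)\cap n\cO$ with $n$ large, and set $z_1=z+w_1\in K$. There is $w'\in E\cap D_u$, bounded independently of $z$ and $n$, such that $z_1+w'\notin K$:
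\begin{itemize}
\item if $r=d$, take $w'=w$;
\item if $r=d-1$ and $\ell(w)\geq0$, take $w'=w-\ell(w)y_u$;
\item if $r=d-1$ and $\ell(w)<0$, take $w'=(s-1)z_1+sw$, where $s=\ell(z_1)/\ell(z_1+w)$; here $s>1$ and $s=1+O(1/n)$.
\end{itemize}
All these vectors $w'$ lie in one simplex with vertices in $E\cap D_u$. By Step 2 and Carath\'eodory's theorem, they lie in the convex hull of at most $(d+1)^2$ points $g_i\in G_u$. Since $K$ is convex, $N(w)\cap n\cO\subset\bigcup_iN(g_i)$.

Thus each point of the compact set $\{u\in U_*:\sclr uw\geq0\}$ has a neighborhood such that \eqref{eq:step1} holds with $N(w)$ in place of $N(g)$, and with the constant $(d+1)^2C$, for all $\chi$ supported there. Finitely many of these neighborhoods cover $\{u\in U_*:\sclr uw\geq-\eta\}$ for small $\eta$. By a partition of unity and Lemma~\ref{lem:loc} with $M=0$, the limit in the statement is at most $C_{w_1}\eps$.
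\end{proof}

Let $J$ be the last index in $\{1,\dots,k\}$ at which $Z$ is maximal. We use a time reversal in the spirit of Tanaka \cite{Ta89}. On $\{J=j,\ Z_J<0\}$, reverse the order of the first $j$ increments. The condition on them becomes $\sigma=j$, while the later increments must satisfy $\sigma'>k-j$. Moreover $\EE_u^0[-Z_i;\sigma'>i]=\EE_u^0[H';\sigma'\leq i]$. Hence, for Borel $\varphi:\RR^d\to[0,1]$,
\begin{multline*}
\EE_u^0[Z_k^-\varphi(S_J);Z_J<0]\\
=\sum_{j=1}^k\EE_u^0\Bigl[\varphi(S_\sigma)\bigl(H\,\PP_u^0(\sigma'>k-j)+\EE_u^0[H';\sigma'\leq k-j]\bigr);\sigma=j\Bigr].
\end{multline*}
By Lemma~\ref{lem:half}, uniformly in $u\in U_*$ and $\varphi$,
\begin{equation}\label{eq:tanaka}
\lim_{k\to\infty}\frac2{b_u^2}\,\EE_u^0[Z_k^-\varphi(S_J);Z_J<0]=\frac{\EE_u^0\varphi(S_\sigma)}{\EE_uH}.
\end{equation}

\begin{lem}\label{lem:last}
$\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}a_n^{-1}\,\EE^x\bigl[|W_{u_n,k}(S_n)-\Psi_{u_n}(S_n)|;S_n\notin K\bigr]=0$.
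\end{lem}

\begin{proof}
Fix a path $s_0=0,s_1,\dots,s_k$, and compute $J$ for this path in the direction $u_n$. Apply Lemma~\ref{lem:nest} to all pairs $(-s_i,-s_j)$. On $\{S_n\notin K\}$, and outside an event of probability $o(a_n)$,
\[
S_n-s_1,\dots,S_n-s_k\in K\quad\Longleftrightarrow\quad \sclr{u_n}{s_J}<0\ \text{ and }\ S_n-s_J\in K .
\]
Now integrate over the path. By \ref{A4}, the supremum over $u\in U_*$ of $|s_k|$ times the density of $\PP_u^0$ is $\PP^0$-integrable. Also $\PP^x(S_n\notin K)\leq Ca_n$. By dominated convergence, we may therefore replace $W_{u,k}(z)$ with
\[
2b_u^{-2}\,\EE_u^0[Z_k^-;\ Z_J<0,\ z-S_J\in K].
\]
By \eqref{eq:tanaka}, this converges to $\Psi_u(z)$ uniformly in $u$ and $z$.
\end{proof}

\subsection{End of the proof}
Apply Lemma~\ref{lem:local} to $Q_y$ and $Q_y\cap K$, subtract, and sum over $y\in\cN_n$. With Lemmas~\ref{lem:an} and~\ref{lem:loc}, this gives
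\begin{multline*}
n\,\PP^x(\tau=n)=\EE^x\bigl[V_{u_n}(x)W_{u_n,k}(S_n);\ S_n\in T_n(M)\setminus K\bigr]\\
+\bigl(O(e^{-cM})+O_M(k^{-1/8})+o(1)\bigr)a_n.
\end{multline*}
By Lemma~\ref{lem:last} we may replace $W$ with $\Psi$. As $\Psi$ is bounded, the restriction to $T_n(M)$ can then be removed by Lemma~\ref{lem:loc}. Letting $n$, then $k$, then $M$ tend to infinity proves \eqref{eq:main}.

Lemma~\ref{lem:loc} with $M=0$ gives $\PP^x(S_n\notin K)\leq Ca_n$ and $\PP^x(\tau=n)\leq Ca_n/n$. Since $a_{n+1}\sim\rho a_n$, it follows that $\Delta_n\leq Ca_n/n$.

For the lower bounds, take $y\in\cN_n$ and a normal $v$ at $y$. Put
\[
Q_y^\pm=\{z\in B(ny,M):\pm\sclr vz\geq1\}.
\]
We have $m-y\in E$ and $\sclr v{m-y}\geq c$. So we can fix $M$ such that $\lambda_n^x(Q_y^\pm)\geq1$ for all $n$ and $y$. Then $\PP^x(S_n\in Q_y^\pm)\geq c\,\omega_n(y)$ by \eqref{eq:free}. These sets have bounded overlap and $Q_y^-$ is disjoint from $K$. Hence $\PP^x(S_n\notin K)\geq ca_n$.

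By \eqref{eq:flat}, $Q_y^+\subset K$ for large $n$. For the same reason, the last expectation in \eqref{eq:prod} is at least
\[
\EE_y^0[-Z_k;\sigma'>k]-o(1)=\EE_y^0[H';\sigma'\leq k]-o(1)
\]
on $Q_y^+$. So $W_{u_n,k}(S_n)\geq c$ on $\{S_n\in Q_y^+\}$ for large $n$, with $c$ independent of $k$. Taking $k$ large in Lemma~\ref{lem:local}, we get
\[
\PP^x(\tau>n,\,S_n\in Q_y^+)\geq c\,\omega_n(y)/n .
\]
By compactness, $\PP(\sclr vX\leq-c)\geq c$ for all our normals $v$. So from any point of $Q_y^+$, the walk leaves $D_v$ with probability bounded below. Summing over $y$ gives $\Delta_n\geq ca_n/n$, which completes \eqref{eq:order}. Finally, \eqref{eq:range} follows from Lemma~\ref{lem:an}.\qed

\subsection{Proof of Corollary \ref{cor:pyr}}
Take $\cS$ finite. By Lemma~\ref{lem:dom}(c), $U_*\subset\cS$, and $K$ coincides with $D_u$ on a ball $B(y_u,2\eta)$ for each $u\in U_*$. For $z/n\in B(y_u,\eta)$ we therefore have, uniformly,
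\[
\Psi_u(z)=\PP_u(H\geq-\sclr uz)/\EE_uH+o(1).
\]
For $u\in U$ and bounded $f$, the change of measure reads
\[
\EE^x[f(-Z_n);Z_n<0]=\varrho(u)^ne^{-\theta_u\sclr ux}\,\EE_u^x\bigl[e^{\theta_uZ_n}f(-Z_n);Z_n<0\bigr].
\]
With $f=1$, the one-dimensional case of \eqref{eq:llt} and a union bound over $\cS\cap U$ give $\PP^x(S_n\notin K)\leq C\rho^nn^{-1/2}$. So $a_n\asymp\rho^nn^{-1/2}$ and $B_n\asymp n^{-3/2}$.

For $u\in U_*$, the event $\{Z_n<0,\ S_n/n\notin B(y_u,\eta)\}$ has probability exponentially smaller than $\rho^n$. Now take $f(s)=\PP_u(H\geq s)/\EE_uH$. By \eqref{eq:main} and the local limit theorem for $Z_n$,
\[
\PP^x(\tau=n)=\frac{\rho^n}{n^{3/2}}\Bigl(\sum_{u\in U_*}\frac{V_u(x)e^{-\theta_u\sclr ux}}{b_u\sqrt{2\pi}}\,\kappa_u(n)+o(1)\Bigr).
\]
Summation gives the result.\qed

\subsection{Proof of Corollary \ref{cor:aper}}
Here $r=d$. Fix $s_0=0$ and $s_1,\dots,s_k\in G$, and let $A_l=\{S_n\in K^c+s_l\}$. Let $\Lambda$ be a non-empty set of indices and let $\chi$ be continuous on $U_*$. Take a fine partition of unity on $U_*$. On the support of each piece, one index $j\in\Lambda$ maximizes $\sclr u{s_j}$ up to $\eta$. By Lemma~\ref{lem:nest} we may replace $\bigcup_{l\in\Lambda}A_l$ with $A_j$ there, with a total error that vanishes with $\eta$. Then \eqref{eq:shift} gives
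\[
\MM_n\Bigl[\chi(u_n);\bigcup_{l\in\Lambda}A_l\Bigr]=\MM_n\Bigl[\chi(u_n)\max_{l\in\Lambda}e^{\theta_{u_n}\sclr{u_n}{s_l}};A_0\Bigr]+o(1).
\]
Subtract the case $\Lambda=\{1,\dots,k\}$ from the case $\Lambda=\{0,\dots,k\}$, and integrate over the path as in Lemma~\ref{lem:last}. This shows that, in $\EE^x[V_{u_n}(x)W_{u_n,k}(S_n);S_n\notin K]$, we may replace $W_{u,k}$ with
\[
2b_u^{-2}\,\EE_u^0\bigl[Z_k^-(1-e^{\theta_uZ_J});Z_J<0\bigr]
\]
at the cost of $o(a_n)$. This function of $u$ is continuous. By \eqref{eq:tanaka}, it converges uniformly to $(1-\EE_ue^{-\theta_uH})/\EE_uH$. So $\Phi_u(x)$ is continuous in $u$, and \eqref{eq:main} and Lemma~\ref{lem:last} give
\[
\PP^x(\tau=n)\sim\frac{1-\rho}{\rho}\,\frac{q_n}n,\qquad q_n=\EE^x[\Phi_{u_n}(x);S_n\notin K].
\]
The measure $\lambda_n^x$ does not depend on $n$. Apply \eqref{eq:free} at times $n$ and $n+1$ on the same cells. The main terms differ by the factor $L(t(y))+o(1)=\rho+o(1)$. Hence $q_{n+1}\sim\rho q_n$, and the first formula follows by summation.

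If $G=\RR^d$, then $\lambda_n^x$ is Lebesgue measure. By \eqref{eq:free}, on $T_n(M)$ we may replace the law of $S_n$ with the density
\[
n^{-d/2}c_{z/n}\,e^{-nI(z/n)+\sclr{t(z/n)}x}.
\]
Write $z\notin K$ as $ny+s(y-m)$, with $y\in\Sigma$ and $s>0$. For bounded $s$ and $u=\pi(y)$, we have
\[
dz\sim n^{d-1}\sclr um\,ds\,\nu(dy),\qquad nI(z/n)=nI(y)+s\theta_u\sclr um+o(1),
\]
and $\sclr{t(z/n)}x=-\theta_u\sclr ux+o(1)$. Integrating in $s$ and letting $M\to\infty$ gives the second formula.\qed

\appendix
\section{Half-space estimates and proof of Lemma \ref{lem:half}}\label{app}

We drop the subscript $y$. The pairs $(y,v)$ form a compact set, and $\sclr v\cdot$ is not constant on $A$. So $b^2\geq c$, all moments of $Z_1$ are uniformly bounded, and $\PP^0(\pm Z_1\geq c)\geq c$. The Berry--Esseen inequality gives
\[
\PP^0(Z_n\geq0)=\tfrac12+O(n^{-1/2}),\qquad \sup_{h\in\RR}\PP^0(Z_n\in[h,h+1])\leq Cn^{-1/2}.
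\]

\subsection{Upper bounds}
By Sparre Andersen's identity \cite[XII.7]{Fe71},
\[
\sum_{n\geq0}s^n\PP^0(\sigma>n)=\exp\sum_{n\geq1}\frac{s^n}n\PP^0(Z_n\geq0)\leq C(1-s)^{-1/2}.
\]
By monotonicity, $\PP^0(\sigma>n)\leq Cn^{-1/2}$. Since $\PP(H\geq c)\geq c$, we have $\EE H\geq c$ and $R(a)\leq C(1+a)$. From level $a$, the time $\sigma$ is a sum of ladder epochs, whose number is a stopping time with mean $R(a)$. Wald's identity gives
\[
n\,\PP^{x'}(\sigma>n)\leq\EE^{x'}[\sigma\wedge n]\leq R(a)\,\EE^0[\sigma\wedge n]\leq C(1+a)\sqrt n,
\]
which is \eqref{H1}.

For \eqref{H2} and \eqref{H3}, cut the path into three parts of about equal length. Use \eqref{H1} for the first part, and \eqref{H1} for $-S$ for the reversed last part. Given these two parts, apply the concentration bound for $Z$, or for $S$, to the middle one.

Conditioning on the last step, \eqref{H2} gives $\EE^{x'}[|Z_\sigma|^p;\sigma=n]\leq C(1+a)n^{-3/2}$ for $p=1,2$. This proves \eqref{H4} and $\EE H^2\leq C$. Lorden's inequality \cite{Lo70} bounds the mean overshoot of a renewal process, over any level, by $\EE H^2/\EE H$. This proves \eqref{H5} and, with Wald's identity, \eqref{H6}. The same arguments apply to $-S$ and $H'$. Finally, $\EE H\,\EE H'=b^2/2$ follows by expanding at $s=0$ the Wiener--Hopf factorization \cite[XVIII.3]{Fe71}
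\[
1-\EE^0e^{isZ_1}=(1-\EE e^{isH'})(1-\EE e^{-isH}).
\]

\subsection{The local limit theorem}
We use the Spitzer--Baxter recursion, as Vatutin and Wachtel \cite{VW09} do in dimension one. Under $\PP^0$, let $p_l$ be the law of $S_l$, and let $p_l^+$ and $p_l^-$ be its restrictions to $D_v$ and $D_v^c$. Let $g_n$ and $f_n$ be the laws of $S_n$ restricted to $\{\sigma>n\}$ and $\{\sigma'>n\}$, with $f_0=g_0=\delta_0$. In the convolution algebra, the Spitzer--Baxter identities for a half-space \cite{GS77} read
\[
\sum_ns^ng_n=\exp\sum_l\frac{s^l}lp_l^+,\qquad \sum_ns^nf_n=\exp\sum_l\frac{s^l}lp_l^-.
\]
Differentiating, we get $ng_n=\sum_{l=1}^np_l^+*g_{n-l}$ and $nf_n=\sum_{l=1}^np_l^-*f_{n-l}$.

Cut the path at the first time $Z$ reaches its minimum, and reverse the first piece. This gives
\[
\PP^{x'}(\sigma>n,\ S_n-x'\in\cdot)=\sum_{i=0}^n(f_i1_{D_v-x'})*g_{n-i}.
\]
Multiply by $n=i+(n-i)$ and insert the two recursions. The contributions of $p_l^-$ and $p_l^+$ combine into
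\begin{equation}\label{eq:ident}
n\,\PP^{x'}(\sigma>n,\ S_n\in Q)=\sum_{\substack{i+j+l=n\\ l\geq1}}(f_i\otimes p_l\otimes g_j)(\mathcal D),
\end{equation}
where
\[
\mathcal D=\{(\xi,\zeta,\xi'):\ x'+\xi\in D_v,\ \ x'+\xi+\zeta\in D_v,\ \ x'+\xi+\zeta+\xi'\in Q\}.
\]
In these integrals, the $v$-coordinates of $\xi,\zeta,\xi'$ are bounded by $2M$. Under that restriction, the three measures have total masses $O((1+i)^{-3/2})$, $O(l^{-1/2})$ and $O((1+j)^{-3/2})$. On unit balls, their masses are $O((1+i)^{-1-r/2})$, $O(l^{-r/2})$ and $O((1+j)^{-1-r/2})$.

So the terms with $i\geq n/3$ or $j\geq n/3$ contribute $O(n^{-(1+r)/2})$ in total. Each other term is $O(n^{-r/2}(1+i)^{-3/2}(1+j)^{-3/2})$. For fixed $i$ and $j$, \eqref{eq:llt} shows that $n^{r/2}$ times the corresponding term equals
\[
c_y\,f_i(D_v-x')\int_Qg_j\{\xi':\sclr v{\xi'}\leq\sclr vz\}\,\lambda_n^{x'}(dz)+o(1).
\]
By duality, $\sum_if_i(D_v-x')=R(a)$ and $\sum_jg_j\{\sclr v\cdot\leq h\}=R'(h)$. Summing in \eqref{eq:ident} by dominated convergence proves \eqref{H7}.\qed

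\end{document}
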